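\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cof}{cof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^3}
\newcommand{\GL}{\mathrm{GL}^+(3,\R)}
\newcommand{\SL}{\mathrm{SL}(3,\R)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Affine motion by inversion of time]{Spreading and scattering of affine motion\\ of 3D ideal fluids by inversion of time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
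We give a short proof of the theorem of Sideris on affine motion of 3D ideal fluids surrounded by vacuum: global existence, linear growth of the fluid ellipsoids and, for gases, existence of the wave operator and asymptotic completeness. Replacing the deformation gradient $A(t)$ by $B(s)=sA(1/s)$ moves infinite time to $s=0$. One energy identity for $B$ then yields the growth of the diameter, the growth of the volume, and a sharp restriction on the rank of the limiting ellipsoid. The wave operator is obtained from an ordinary Cauchy problem for $B$. Completeness holds when the adiabatic index satisfies $4/3<\gamma\le2$, which includes the optimal endpoint $\gamma=2$.
\end{abstract}

\maketitle

\section{Introduction}

A fluid moves affinely if its particle paths are given by
\[
x(t,y)=A(t)y,\qquad |y|<1,
\]
where $A(t)$ is a $3\times3$ matrix with positive determinant. The fluid then fills an ellipsoid. When it is surrounded by vacuum, the Euler equations become ordinary differential equations for $A$, namely \eqref{ode} for an ideal gas with adiabatic index $\gamma>1$ and \eqref{iode} for an incompressible fluid.

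The main result of Sideris \cite{Sid} describes these motions in the large. They exist for all time, and the diameter of the ellipsoid is comparable to $1+|t|$ as long as the physical vacuum condition holds. For a gas with $\gamma>4/3$, every free motion $A_0+tA_1$ with $\det A_1>0$ is the asymptotic state of exactly one solution. When $4/3<\gamma<2$, all solutions arise in this way, a property known as asymptotic completeness. For larger $\gamma$, states with singular $A_1$ are attained as well. These assertions make up Theorems 1--6 and Corollary 1 of \cite{Sid}. We shall prove all of them, under the same numbers and without using any result of that paper. Its separate study of swirling and shear flows is not revisited.

The proof rests on the substitution $B(s)=sA(1/s)$. It carries the free motion $A_0+tA_1$ to $A_1+sA_0$, so that an asymptotic state for $A$ is a pair of Cauchy data for $B$ at $s=0$. For a gas, $B$ obeys the same equation as $A$, with the force multiplied by $s^{3\gamma-5}$. This coefficient is integrable at $s=0$ exactly when $\gamma>4/3$, and then Picard's theorem supplies the wave operator. Completeness means that $B(0)$ is invertible, and this is read off from the energy identity for $B$.

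In \cite{Sid}, the growth rates come from a virial identity, which is refined by the Cauchy--Schwarz inequality and converted into a differential inequality for an auxiliary quotient. The wave operator is built by a fixed point argument at infinity, prepared by lemmas on cofactor matrices and on integral representations. Completeness takes a further comparison of determinants. None of these steps is needed here for spreading or completeness, which are settled by Lemma \ref{inversion} and Theorems \ref{spread} and \ref{wave}. A fixed point argument remains only for the singular states in Theorem \ref{states}. It is the argument of \cite{Sid}, shortened and with its two cases merged. Section \ref{existence} is likewise a condensed form of the verification given there.

The shorter proof also gives more. For a gas, the rescaled ellipsoids converge for every solution and every $\gamma>1$, and we determine which ranks occur in the limit. Cubic growth of the volume extends from $\gamma\le5/3$ to $\gamma\le2$, and completeness extends to $\gamma=2$.

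The system \eqref{ode} goes back to Ovsiannikov \cite{Ovs} and Dyson \cite{Dys}; its history is surveyed in \cite{BKM}. Had\v zi\'c and Jang \cite{HJ} and Shkoller and Sideris \cite{SS} proved the nonlinear stability of expanding affine solutions. Both papers take the asymptotics of $A(t)$ from \cite{Sid}, and we know of no other proof of those results. The incompressible system has been studied further in \cite{RSS} and \cite{RSW}.

The substitution itself is not new. It is the projective, or pseudo-conformal, transformation, which Serre used for general gas flows in \cite{Ser97} and \cite{Ser21}. The energy identity for $B$ is the affine case of the identity behind the decay estimates of Chemin \cite{Che} and Serre \cite{Ser97}; see also Dolbeault and Rein \cite{DR}. The idea of treating scattering as a limit at time zero is borrowed from the work of Tsutsumi and Yajima \cite{TY} on the nonlinear Schr\"odinger equation; see also Tao \cite{Tao}. Our contribution is to apply these ideas to affine motion and, in particular, to extract the rank of $B(0)$ from the integral term in the energy identity.

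\section{Notation}

The space $\M$ of real $3\times3$ matrices carries the inner product $\ip{A}{C}=\tr AC^\top$ and the corresponding norm $|A|$. Matrices with positive determinant form the group $\GL$, and those with determinant one form $\SL$. We put $\D=\GL\times\M$. For invertible $A$ we have $\cof A=(\det A)A^{-\top}$, and along any curve in $\GL$,
\begin{equation}\label{jacobi}
(\log\det A)'=\ip{A^{-\top}}{A'}=\tr A'A^{-1}.
\end{equation}
Given $\gamma>1$, define on $\GL$
\[
V(A)=\frac{(\det A)^{1-\gamma}}{\gamma-1},\qquad N(A)=(\det A)^{1-\gamma}A^{-\top}.
\]
By \eqref{jacobi}, $N=-\nabla V$.

The relation $f\lesssim g$ means $f\le cg$ for a constant $c$, which may depend on the solution or asymptotic state at hand. If also $g\lesssim f$, we write $f\sim g$.

We rely on two standard results. One is the contraction mapping principle. The other is Picard's theorem: if $f(\tau,z)$ is continuous and locally Lipschitz in $z$, then the Cauchy problem for $z'=f(\tau,z)$ has a unique local solution, which can be continued while it stays in a compact subset of the domain of $f$.

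\section{Construction of Affine Solutions}\label{existence}

\subsection{Kinematics}

Let $A$ be a smooth curve in $\GL$, and set
\begin{gather*}
J=\det A,\qquad y=A(t)^{-1}x,\qquad u=A'(t)y,\\
\Omega_t=\{x\in\R^3:|y|<1\},\qquad \C=\{(t,x):t\in\R,\ x\in\Omega_t\}.
\end{gather*}
Then $\diam\Omega_t\sim|A(t)|$ and $\vol\Omega_t=\frac{4\pi}3J(t)$. The boundary of $\C$ is a union of particle paths, so the kinematic boundary condition, that $(1,u)$ be tangent to $\partial\C$, is automatic.

The material derivative $D_t=\partial_t+u\cdot\nabla$ is the time derivative at fixed $y$. Together with \eqref{jacobi}, this gives
\begin{equation}\label{kin}
D_tu=A''y,\qquad \nabla\cdot u=J'/J.
\end{equation}
Moreover $\nabla|y|=A^{-\top}y/|y|$, so the outward normal derivative on $\partial\Omega_t$ of a function $f(|y|)$ is
\begin{equation}\label{normal}
D_nf(|y|)=f'(1)\,|A^{-\top}y|.
\end{equation}

\subsection{Compressible case}

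The density $\rho$, specific internal energy $\eps$, and pressure $p=(\gamma-1)\rho\eps$ of an ideal gas must satisfy
\begin{equation}\label{euler}
\begin{gathered}
\rho D_tu+\nabla p=0,\\
D_t\rho+\rho\nabla\cdot u=0,\qquad D_t\eps+(\gamma-1)\eps\nabla\cdot u=0
\end{gathered}
\end{equation}
in $\C$. The physical vacuum condition requires $p=0$ and $D_n\eps<0$ on $\partial\Omega_t$.

\begin{lemma}\label{global}
For any data $(A(0),A'(0))\in\D$, the system
\begin{equation}\label{ode}
A''=N(A)
\end{equation}
has a unique solution $A\in C^\infty(\R,\GL)$, and $\frac12|A'|^2+V(A)$ is constant.
\end{lemma}

\begin{proof}
Since $N=-\nabla V$, the local solution conserves the stated quantity. Hence $|A'|$ is bounded above and $\det A$ is bounded away from zero. On bounded time intervals, $(A,A')$ therefore stays in a compact subset of $\D$.
\end{proof}

\begin{theorem}\label{gas}
Let $A$ solve \eqref{ode}. Let $\rho_0\in C^0[0,1]\cap C^1[0,1)$ be positive on $[0,1)$, with $\rho_0'(0)=0$, and suppose that $(1-\xi)^{-\delta}\rho_0(\xi)$ has a finite positive limit as $\xi\uparrow1$, for some $\delta>0$. Define
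\[
p_0(\xi)=\int_\xi^1\sigma\rho_0(\sigma)\,d\sigma,\qquad \eps_0=\frac{p_0}{(\gamma-1)\rho_0}.
\]
Then the functions
\[
u=A'y,\qquad \rho=J^{-1}\rho_0(|y|),\qquad \eps=J^{1-\gamma}\eps_0(|y|)
\]
belong to $C^0(\overline\C)\cap C^1(\C)$ and satisfy \eqref{euler} and the physical vacuum condition.
\end{theorem}

\begin{proof}
The last two equations in \eqref{euler} follow from $\nabla\cdot u=J'/J$. The first holds because $p=J^{-\gamma}p_0(|y|)$, whence
\[
\nabla p=-J^{-\gamma}\rho_0(|y|)A^{-\top}y=-\rho N(A)y=-\rho D_tu.
\]
Since $\rho_0'(0)=\eps_0'(0)=0$, the solution is $C^1$ across $y=0$. Integrating the asymptotic formula for $\rho_0$ gives
\[
\eps_0(\xi)=\frac{1+o(1)}{(\gamma-1)(1+\delta)}\,(1-\xi),\qquad \xi\uparrow1.
\]
Thus $\eps_0(1)=0$ and $\eps_0'(1)<0$. The boundary conditions follow from $p_0(1)=0$ and \eqref{normal}.
\end{proof}

\subsection{Incompressible case}

Now the equations in $\C$ are
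\begin{equation}\label{ieuler}
D_tu+\nabla p=0,\qquad \nabla\cdot u=0,
\end{equation}
with $p=0$ on $\partial\Omega_t$. The physical vacuum condition is $D_np<0$.

\begin{lemma}\label{iglobal}
If $A(0)\in\SL$ and $\tr A'(0)A(0)^{-1}=0$, then the system
\begin{equation}\label{iode}
A''=\Lambda A^{-\top},\qquad \Lambda=\frac{\tr\,(A'A^{-1})^2}{|A^{-1}|^2},
\end{equation}
has a unique solution $A\in C^\infty(\R,\SL)$. Its speed $|A'|$ is constant. If the speed is nonzero, $A$ is a geodesic of $\SL\subset\M$, with signed curvature $\kappa=\Lambda|A^{-1}|/|A'|^2$ in $\M$.
\end{lemma}

\begin{proof}
For the local solution in $\GL$, differentiation of \eqref{jacobi} gives
\[
(\log J)''=\Lambda|A^{-1}|^2-\tr\,(A'A^{-1})^2=0.
\]
The initial conditions force $J\equiv1$, and then $\ip{A'}{A''}=\Lambda(\log J)'=0$. Global existence follows as in Lemma \ref{global}. By \eqref{jacobi}, $A^{-\top}/|A^{-1}|$ is a unit normal to $\SL$, and $A''$ equals $\kappa|A'|^2$ times this normal.
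\end{proof}

\begin{theorem}\label{liquid}
Let $A$ be as in Lemma \ref{iglobal}. Then $u=A'y$ and $p=\frac12\Lambda(1-|y|^2)$ solve \eqref{ieuler}, with $p=0$ on $\partial\Omega_t$. The physical vacuum condition holds whenever $\kappa>0$.
\end{theorem}

\begin{proof}
By \eqref{kin}, $\nabla\cdot u=0$ and $\nabla p=-\Lambda A^{-\top}y=-D_tu$. By \eqref{normal}, $D_np=-\Lambda|A^{-\top}y|$.
\end{proof}

\section{Growth of the Fluid Ellipsoids}

From now on, the variables $s$ and $t$ are related by $st=1$, and
\[
B(s)=sA(1/s),\qquad s>0.
\]
Primes on $B$ denote derivatives in $s$. The rescaled domain $t^{-1}\Omega_t$ is the image of the unit ball under $B(s)$. So if $B(s)\to A_1$ as $s\downarrow0$, the rescaled domains converge to an ellipsoid whose dimension is the rank of $A_1$.

\begin{lemma}\label{inversion}
We have
\begin{equation}\label{derivs}
B'=A-tA',\qquad B''=t^3A''.
\end{equation}
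The curve $A$ solves \eqref{ode} on an interval of positive times if and only if, on the corresponding interval,
\begin{equation}\label{bode}
B''=s^kN(B),\qquad k=3\gamma-5.
\end{equation}
In that case,
\begin{equation}\label{energy}
H=\tfrac12|B'|^2+s^kV(B)\quad\text{satisfies}\quad H'=ks^{k-1}V(B).
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives \eqref{derivs}. Then \eqref{bode} follows from $N(tB)=t^{2-3\gamma}N(B)$, and \eqref{energy} follows from $N=-\nabla V$.
\end{proof}

\begin{theorem}\label{spread}
For every solution of \eqref{ode}, the limit $A_1=\lim_{t\to\infty}A(t)/t$ exists, and its rank $r$ satisfies
\begin{equation}\label{rank}
r=3\qquad\text{or}\qquad r(\gamma-1)>2.
\end{equation}
In particular, $A_1\ne0$, and $\det A_1>0$ when $\gamma\le2$. For all $t\in\R$,
\[
\diam\Omega_t\sim1+|t|,\qquad 1+|t|^q\lesssim\vol\Omega_t\lesssim1+|t|^3,
\]
where $q=3$ if $\gamma\le2$, and $q=2/(\gamma-1)$ if $\gamma>2$.
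\end{theorem}

\begin{proof}
Let $0<s\le1$. Suppose first that $k\le0$. By \eqref{energy},
\[
(s^{-k}H)'=-\tfrac k2s^{-k-1}|B'|^2\ge0.
\]
Hence $s^{-k}H(s)\le H(1)$, which gives $|B'|\lesssim s^{k/2}$ and $V(B)\lesssim1$. As $k>-2$, the first bound shows that $A_1=\lim_{s\downarrow0}B(s)$ exists. The second shows that $\det A_1>0$.

Suppose next that $k>0$. Integration of \eqref{energy} yields
\begin{equation}\label{three}
\tfrac12|B'(s)|^2+s^kV(B(s))+k\int_s^1\sigma^{k-1}V(B(\sigma))\,d\sigma=H(1).
\end{equation}
All three terms are nonnegative, so each is bounded. From the first, $B(s)=A_1+O(s)$ for some matrix $A_1$. Take an orthonormal basis $v_1,v_2,v_3$ with $3-r$ members in the kernel of $A_1$. Then $\det B\le|Bv_1||Bv_2||Bv_3|\lesssim s^{3-r}$, and so
\[
s^{k-1}V(B)\gtrsim s^{k-1-(3-r)(\gamma-1)}=s^{r(\gamma-1)-3}.
\]
The third term in \eqref{three} can only be bounded if $r(\gamma-1)>2$. This proves \eqref{rank}.

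Now $A(t)=tB(s)$ and $A_1\ne0$, so for large $t$ we have $|A|\sim t$ and $\det A\lesssim t^3$. If $\gamma\le2$, then $\det A_1>0$ and $\det A\sim t^3$. If $\gamma>2$, the second term in \eqref{three} equals $t^2V(A)$, so $\det A\gtrsim t^{2/(\gamma-1)}$. The estimates extend to bounded intervals by continuity, and to negative times because $A(-t)$ also solves \eqref{ode}.
\end{proof}

\begin{theorem}\label{ispread}
Let $A$ be a nonconstant solution from Lemma \ref{iglobal}, with $\kappa(t)\ge0$ for $t\ge T$. Then $A(t)=tA_1+O(1)$ as $t\to\infty$, where $A_1$ has rank $1$ or $2$. In particular, $\diam\Omega_t\sim1+|t|$ for $t\ge T$.
\end{theorem}

\begin{proof}
Since $\ip{A'}{A^{-\top}}=0$, we find from \eqref{derivs} that, for small $s$,
\[
\ip{B'}{B''}=t^3\Lambda\ip{A-tA'}{A^{-\top}}=3t^3\Lambda\ge0.
\]
Thus $|B'|$ is bounded as $s\downarrow0$, and $B(s)=A_1+O(s)$. It follows that $A'=B-sB'\to A_1$, so $|A_1|=|A'(0)|>0$. Finally, $\det B=s^3$ gives $\det A_1=0$.
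\end{proof}

\section{Asymptotic States for Compressible Affine Motion}

\subsection{General states}

This subsection serves to include states with singular $A_1$. It is not used in the proof of Theorem \ref{wave}.

Let $A_\infty(t)=A_0+tA_1$, and assume that
\begin{equation}\label{detinf}
\det A_\infty(t)\to+\infty\quad\text{as}\quad t\to\infty.
\end{equation}
Let $d\in\{1,2,3\}$ be the degree of the polynomial $\det A_\infty(t)$. The entries of $A_\infty(t)^{-1}$ are rational functions, so $|A_\infty(t)^{-1}|\sim t^a$ for large $t$, with $a$ an integer. The bounds $|A_\infty|\lesssim t$ and $|\cof A_\infty|\lesssim t^2$ show that $-1\le a\le2-d$. Set
\[
\mu=d(\gamma-1)-a-2,\qquad b=\max(a,0).
\]

\begin{theorem}\label{states}
Assume \eqref{detinf} and $\mu>b$. Then exactly one solution of \eqref{ode} satisfies $t^b|A(t)-A_\infty(t)|\to0$ as $t\to\infty$. For large $t$, it obeys
\begin{equation}\label{rates}
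|A^{(j)}(t)-A_\infty^{(j)}(t)|\lesssim t^{-\mu-j},\qquad j=0,1,2.
\end{equation}
\end{theorem}

\begin{remark}
If $a\ne1$, then $b=0$ and the hypothesis is $\mu>0$. If $a=1$, then $d=b=1$ and $\mu=\gamma-4$, so the hypothesis is $\gamma>5$. These are the two cases of \cite[Theorem 5]{Sid}.
\end{remark}

\begin{proof}
The equation for $Y=A-A_\infty$ is $Y''=F(t,Y)$, where
\[
F(t,Y)=N(A_\infty+Y)=N(A_\infty)\,N(I+A_\infty^{-1}Y).
\]
Here $|N(A_\infty)|\sim t^{-\mu-2}$, and $N$ is bounded and Lipschitz on the ball $|X-I|\le1/2$. Fix $\eta>0$ so that $|A_\infty^{-1}Y|\le1/2$ when $t$ is large and $t^b|Y|\le\eta$. For $Y$ and $Z$ in this range,
\[
|F(t,Y)|\lesssim t^{-\mu-2},\qquad |F(t,Y)-F(t,Z)|\lesssim t^{-\mu-2}\,t^b|Y-Z|.
\]
On the set $\mathcal X_T$ of continuous $Y:[T,\infty)\to\M$ with $\|Y\|=\sup t^b|Y(t)|\le\eta$, define
\[
\Phi Y(t)=\int_t^\infty(\tau-t)F(\tau,Y(\tau))\,d\tau.
\]
Then $\|\Phi Y\|\lesssim T^{b-\mu}$ and $\|\Phi Y-\Phi Z\|\lesssim T^{b-\mu}\|Y-Z\|$, with constants independent of $T$. So $\Phi$ is a contraction of $\mathcal X_T$ for all large $T$. Its fixed point gives a solution of \eqref{ode} satisfying \eqref{rates}, which extends to $\R$ by Lemma \ref{global}.

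Conversely, any solution with $t^bY\to0$ lies in $\mathcal X_T$ for large $T$. The function $Y-\Phi Y$ has zero second derivative and tends to zero, so $Y$ is the fixed point.
\end{proof}

\begin{corollary}
If $\gamma>5$ and \eqref{detinf} holds, then exactly one solution of \eqref{ode} satisfies $A(t)-A_\infty(t)\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Since $\mu-b\ge\gamma-5>0$, Theorem \ref{states} applies. It remains to show that when $a=d=1$, the condition $Y=A-A_\infty\to0$ implies $tY\to0$.

In this case $|\cof A_\infty|\sim t^2$, so $C=\cof A_1\ne0$. Consider the expansion
\[
\det(tA_1+M)=t^3\det A_1+t^2\ip CM+t\ip{A_1}{\cof M}+\det M.
\]
Taking $M=A_0$, we find that $\det A_1=\ip C{A_0}=0$ and that $\beta=\ip{A_1}{\cof A_0}$ is positive. Taking $M=A_0+Y$, we obtain
\[
\det A=t^2\ip CY+\beta t+o(t).
\]
Now $Y''=(\det A)^{-\gamma}\cof A$ and $t^{-2}\cof A\to C$. For large $t$, the function $\ip CY$ is therefore convex, and as it tends to zero, it is nonnegative. Hence $\det A\gtrsim t$ and $|Y''|\lesssim t^{2-\gamma}$. Integrating twice from infinity gives $|Y|\lesssim t^{4-\gamma}=o(1/t)$.
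\end{proof}

\subsection{The wave operator}

When $A_1$ is invertible, the problem at infinity is an ordinary Cauchy problem for \eqref{bode}.

\begin{theorem}\label{wave}
Let $\gamma>4/3$. For each $(A_1,A_0)\in\D$, exactly one solution of \eqref{ode} satisfies
\begin{equation}\label{limit}
A(t)-tA_1\to A_0\quad\text{as}\quad t\to\infty.
\end{equation}
The map $\W_+:\D\to\D$ defined by $\W_+(A_1,A_0)=(A(0),A'(0))$ is injective. If $4/3<\gamma\le2$, it is a bijection.
\end{theorem}

\begin{proof}
The hypothesis says that $k>-1$. Suppose that $A$ solves \eqref{ode} and $A(t)/t\to A_1\in\GL$. Then $B''=s^kN(B)$ is integrable near $s=0$. Hence $B\in C^1[0,1]$, with $B(0)=A_1$, and
\begin{equation}\label{quotient}
A(t)-tA_1=\frac{B(s)-B(0)}{s}\to B'(0).
\end{equation}
Thus \eqref{limit} is equivalent to the initial condition
\[
B(0)=A_1,\qquad B'(0)=A_0.
\]

This Cauchy problem for \eqref{bode} has a unique local $C^1$ solution. Indeed, put $P=B'$ and $s=\tau^m$, with $m=\max(1,1/(k+1))$. The system becomes
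\[
\frac{dB}{d\tau}=m\tau^{m-1}P,\qquad \frac{dP}{d\tau}=m\tau^{m(k+1)-1}N(B).
\]
Its coefficients are continuous for $\tau\ge0$, so Picard's theorem applies. The corresponding $A$ is defined for large $t$, and it extends uniquely to $\R$ by Lemma \ref{global}. This defines $\W_+$, which is injective because $A$ determines $A_1$ and $A_0$ through \eqref{limit}.

If $\gamma\le2$, then by Theorem \ref{spread} every solution has $\lim A(t)/t\in\GL$. By \eqref{quotient}, its initial data lie in the range of $\W_+$.
\end{proof}

\begin{remark}
Reversing time gives a wave operator $\W_-$ at $t=-\infty$. For $4/3<\gamma\le2$, the scattering operator $\W_+^{-1}\W_-$ is a bijection of $\D$, and asymptotic completeness holds.
\end{remark}

\begin{remark}
Theorem \ref{states} applies to $A_\infty=\operatorname{diag}(t,t,1)$ when $\gamma>2$, and to $A_\infty=\operatorname{diag}(t,1,1)$ when $\gamma>3$. Consequently, every rank permitted by \eqref{rank} occurs, and $\W_+$ is not surjective for any $\gamma>2$.
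\end{remark}

\end{document}
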